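\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\vep{\varepsilon}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\X{{\bf X}}
\def\one{{\bf 1}}
\def\proof{\noindent{\bf Proof. }}
\newcommand{\carn}{\hfill\rule{0.25cm}{0.25cm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Convergence and escape of mass for zero-range processes\\
with finite-range jumps in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study zero-range processes on $\Z$ with site-dependent rates, a bounded
non-decreasing rate function and a finite-range jump kernel with positive
drift. We prove that an initial configuration whose density on macroscopic
intervals to the left of the origin is at least critical is attracted to the
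maximal invariant measure. A configuration with a subcritical density is
attracted to the corresponding product measure. Such results were known for
nearest-neighbor jumps in environments with averaging properties; we need
neither restriction. For queues in series we determine the domain of
attraction of every extremal invariant measure, however sparse the slow
servers are. An example shows that the criterion obtained for the maximal
measure is false for general rate functions.
\end{abstract}

\section{Introduction}

Benjamini, Ferrari and Landim (1996), Evans (1996) and Krug and Ferrari (1996)
found that a zero-range process with site-dependent rates may have a finite
critical density $\rho^*$, above which there is no product invariant measure.
Andjel, Ferrari, Guiol and Landim (2000) treated an infinite series of M/M/1
queues. They proved that a configuration whose lower density to the left of
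the origin exceeds $\rho^*$ is attracted to the maximal invariant measure, and
they asked for the domains of attraction of the invariant measures. For
general kernels and rate functions, Ferrari and Sisko (2007) showed that the
maximal measure dominates all limits of the process.

The strongest convergence results so far are those of Bahadoran, Mountford,
Ravishankar and Saada, surveyed in Bahadoran et al.\ (2021). They concern
nearest-neighbor jumps and environments with averaging properties. Bahadoran
et al.\ (2015, 2017) proved that convergence to the maximal measure is
equivalent to a lower density of at least $\rho^*$. They assumed that the slow
sites are macroscopically dense and that a weak convexity condition holds, and
they expected both assumptions to be removable. They also showed that this
criterion fails for longer jumps. Bahadoran et al.\ (2020b) dispensed with
convexity for configurations having a left density, and covered subcritical
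densities as well.

In the process considered here, a site $x$ holding $k$ particles emits one of
them at rate $p_xg(k)$, and the particle goes to $x+z$ with probability
$q(z)$. The function $g$ is bounded and non-decreasing, and $q$ has finite
range and positive mean. The \emph{environment} $p$ is a deterministic
sequence with values in $[c,1]$. There is a product invariant measure
$\nu_{p,v}$ for each $v$ smaller than all the $p_x$.

Our first result says that, in every environment, the process converges to
$\nu_{p,v}$, $v<c$, if its initial mass in $[-n,0]$ differs by $o(n)$ from the
mean mass under $\nu_{p,v}$ and the initial configuration grows
subexponentially on the right. From it we derive our main result: if the
rates approach $c$ on the left without reaching it, then every configuration
that is at least critical on macroscopic intervals is attracted to
$\nu_{p,c}$. In particular this holds, for every finite-range kernel, whenever
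the left density exists and belongs to $[\rho^*,\infty)$. No averaging of the
environment, density of slow sites or convexity is assumed.

For queues in series we go further and characterize the domain of attraction
of $\nu_{p,v}$ for every $v\in[0,c]$. This answers the question of Andjel et
al.\ (2000) and confirms, for their model, that the slow sites need not be
dense. The convexity assumption, on the other hand, cannot be removed: we give
a nearest-neighbor counterexample. For general $g$ and $q$ our conditions are
only sufficient. A necessary and sufficient condition in that generality, and
the case of higher dimensions, remain open.

The nearest-neighbor proofs rest on the fact that opposite discrepancies
between two coupled processes cannot pass each other. With longer jumps they
can, but we show that most of them seldom do. Suppose that the process has the
macroscopic profile of $\nu_{p,v}$, and couple it to a stationary process with
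a nearby parameter. A mass balance across a typical surviving discrepancy
forces it to travel at the speed of the shock between the parameters $v$ and
$w$, simultaneously for several values of $w$. This is impossible, because the
density is not an affine function of the parameter. So few discrepancies
survive, and repeating the argument on decreasing scales removes them from the
vicinity of the origin.

That nonlinearity of the flux can replace convexity was shown, by another
method, in Bahadoran et al.\ (2020b). For the homogeneous finite-range
exclusion process, whose flux is strictly concave, convergence from a
configuration with a density is due to Bahadoran and Mountford (2006). Our
passage from averaged to local statements is in the spirit of their work.

Section 2 contains the statements. Section 3 collects estimates on the
coupling and on currents, and Section 4 proves the estimate on discrepancies.
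The convergence theorems are deduced in Section 5. Section 6 deals with queues
in series and with the counterexample.

\section{Notation and Results}

Fix $c\in(0,1)$. An environment is any $p\in[c,1]^\Z$. Let $g:\N\to[0,1]$ be
non-decreasing, with $g(0)=0<g(1)$ and $\lim_k g(k)=1$. Let $q$ be a
probability on $\{-r,\dots,r\}\setminus\{0\}$ whose support generates the
group $\Z$ and whose mean $m=\sum_z zq(z)$ is positive. The process $\eta_t$
on $\X=\N^\Z$ has generator
\[
L_pf(\eta)=\sum_{x,z}p_x\,g(\eta(x))\,q(z)\,[f(\eta^{x,x+z})-f(\eta)],
\]
where $\eta^{x,y}$ is $\eta$ with one particle moved from $x$ to $y$. Its
semigroup is $S_p(t)$. \emph{Queues in series} correspond to $q(1)=1$ and
$g(k)=\one\{k\ge1\}$.

For $0\le u<1$ put $Z(u)=\sum_{k\ge0}u^k/(g(1)\cdots g(k))$ and
$\rho(u)=uZ'(u)/Z(u)$. If $0\le v<p_x$ for all $x$, the product measure with
marginals
\[
\nu_{p,v}\{\xi(x)=k\}=\frac{1}{Z(v/p_x)}\,\frac{(v/p_x)^k}{g(1)\cdots g(k)}
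\]
is invariant. Under it $p_xg(\xi(x))$ has mean $v$ and $\xi(x)$ has mean
$\rho_x(v):=\rho(v/p_x)$. These measures are weakly continuous and
stochastically increasing in $v$.

\begin{theorem}\label{sub}
Let $p$ be any environment and $0\le v<c$. Suppose that
\begin{equation}\label{prof}
\lim_{n\to\infty}\frac1n\sum_{x=-n+1}^0[\eta(x)-\rho_x(v)]=0
\end{equation}
and that $\sum_{x>0}e^{-\beta x}\eta(x)<\infty$ for all $\beta>0$. Then
$\lim_{t\to\infty}\delta_\eta S_p(t)=\nu_{p,v}$.
\end{theorem}

For the maximal measure we make the assumption of Andjel et al.\ (2000) that
slow sites exist on the left:
\begin{equation}\label{slow}
p_x>c\ \mbox{ for all }x,\qquad \liminf_{x\to-\infty}p_x=c .
\end{equation}
The following is the main theorem.

\begin{theorem}\label{main}
Let $p$ satisfy \eqref{slow}. Suppose that for every $v<c$
\begin{equation}\label{win}
\limsup_{n\to\infty}\ \frac1n\max_{0\le l\le n}\
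\sum_{x=-n}^{-l}[\rho_x(v)-\eta(x)]\le0 .
\end{equation}
Then $\lim_{t\to\infty}\delta_\eta S_p(t)=\nu_{p,c}$.
\end{theorem}

Write $\underline D(\eta)$ for the lower limit of
$n^{-1}\sum_{x=-n+1}^0\eta(x)$, and $D(\eta)$ for the limit when there is
one. If $R(p,v)=\lim_n n^{-1}\sum_{x=-n+1}^0\rho_x(v)$ exists for all $v<c$,
the critical density is $\rho^*(p)=\sup_{v<c}R(p,v)$. When $D(\eta)$ is
finite, the sum in \eqref{win} is then $(n-l)[R(p,v)-D(\eta)]+o(n)$, uniformly
in $l$. Integrating over $\eta$ gives the next statement.

\begin{corollary}
Let $p$ satisfy \eqref{slow} and suppose that the limits $R(p,v)$ exist. If
$\nu$ concentrates on configurations with $\rho^*(p)\le D(\eta)<\infty$, then
$\nu S_p(t)$ converges to $\nu_{p,c}$.
\end{corollary}

The hypotheses on $p$ hold for almost every realization of a stationary
ergodic sequence in $(c,1]$ with essential infimum $c$.

\begin{theorem}\label{iff}
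Consider queues in series in an environment satisfying \eqref{slow}, and let
$\eta\in\X$.

\noindent{\rm(a)} For $0\le v<c$, $\delta_\eta S_p(t)$ converges to
$\nu_{p,v}$ if and only if \eqref{prof} holds.

\noindent{\rm(b)} $\delta_\eta S_p(t)$ converges to $\nu_{p,c}$ if and only if
\begin{equation}\label{low}
\liminf_{n\to\infty}\frac1n\sum_{x=-n+1}^0
\Bigl[\eta(x)-\frac{v}{p_x-v}\Bigr]\ge0\qquad\mbox{for every }v<c .
\end{equation}
\end{theorem}

When the limits $R(p,v)$ exist, \eqref{low} reads
$\underline D(\eta)\ge\rho^*(p)$. This condition cannot replace \eqref{win}
for general $g$, even with totally asymmetric nearest-neighbor jumps.

\begin{proposition}\label{ex}
Let $q(1)=1$, $g(1)=1/4$, $g(k)=1$ for $k\ge2$, and $c=1/10$. Let
$p_x=c+1/(10+|x|)$ if $|x|$ is a square and $p_x=1$ otherwise. There is a
configuration $\eta$ with $\underline D(\eta)=\rho^*(p)<\infty$ such that
$\liminf_{t\to\infty}\P(\eta_t(0)>0)=0$.
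\end{proposition}

This example meets every hypothesis of Theorem 2.2 in Bahadoran et al.\ (2017)
except their convexity condition (H).

\section{Coupling and Currents}

Fix $\bar v<c$. In Sections 3 and 4 all parameters $v,w$ lie in $[0,\bar v]$,
and $C$ denotes constants depending only on $g,q,c,\bar v$. The marginals of
$\nu_{p,w}$ have uniformly exponential tails, and
$C^{-1}\le\rho_x'(w)\le C$. The letter $N$ denotes a large real number, and
\emph{with high probability} means with probability at least $1-C/N$.

Give each site a Poisson clock of rate one. Each ring carries two independent
marks: $V$, uniform on $[0,1]$, and $z$, with law $q$. A ring at $x$ moves a
particle to $x+z$ if $V<p_xg(\eta(x))$. Unless stated otherwise all processes
use the same clocks, and initial configurations are independent of the clocks.
This coupling preserves order. It also has \emph{finite speed}: there is
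$B\ge1$ such that, off an event of probability $Ce^{-T}$, the evolution in a
given interval up to time $T$ depends only on the initial values and clocks
within distance $BT/4$ of it. We denote by $\xi^w_t$ stationary processes with
laws $\nu_{p,w}$, coupled in any way that makes them non-decreasing in $w$.

Two processes $\eta,\xi$ have $|\eta(x)-\xi(x)|$ \emph{discrepancies} at $x$,
of a type given by the sign of the difference. A discrepancy jumps when a ring
moves a particle of only one of the processes. If it lands on one of the other
type, both disappear; this is a \emph{coalescence}. Discrepancies are never
created.

Let $G=\sum_{n\ge0}q^{*n}$. This function is bounded and decays exponentially
at $-\infty$. As in Ferrari and Sisko (2007), we use that discrepancies follow
random walk trajectories.

\begin{lemma}\label{green}
For all $x$ and $K$,
\[
\int_0^\infty\P\bigl(\eta_t(x)\ne\xi_t(x),\ \xi_t(x)\le K\bigr)\,dt
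\le C_K\sum_yG(x-y)\,\E|\eta_0(y)-\xi_0(y)| .
\]
If the right side is finite, the integrand tends to $0$ as $t\to\infty$.
\end{lemma}

\proof Let $A(t)$ count the jumps of discrepancies out of $x$ up to time $t$.
The successive jumps of an individual discrepancy are independent with law
$q$, so $\E A(\infty)$ is at most the sum on the right. With probability at
least $1/C_K$, the only rings within distance $r$ of $x$ during $(t,t+1]$ are
$K+1$ rings at $x$ with $V<cg(1)$. On the event in the integrand, one of them
moves a discrepancy. So the integrand is at most $C_K\E[A(t+1)-A(t)]$. \carn

The next lemma adapts the argument by which Mountford (1995) and Ram\'\i rez
and Varadhan (1996) showed that limits of one-dimensional systems are
invariant.

\begin{lemma}\label{time}
Fix $x$ and $S$. The total variation distance between the laws of
$(\eta_t(x),\xi_t(x))$ and $(\eta_{t+s}(x),\xi_{t+s}(x))$ tends to $0$ as
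$t\to\infty$, uniformly in $0\le s\le S$.
\end{lemma}

\proof Let $a(u)=2s/(u\log t)$ on $[\sqrt t,t]$ and $a=0$ elsewhere. Then
$\int a=s$, and $a\le1$ for large $t$. If at each time $t-u$ all clocks run at
rate $1+a(u)$, we obtain at time $t$ the law of the original process at time
$t+s$. By finite speed, in both cases and with probability tending to one,
only the rings in the cone $\{(y,t-u):|y-x|\le B\max(u,\sqrt t)\}$ affect the
site $x$ at time $t$. The relative entropy of the two Poisson processes
restricted to this cone is at most $C\int u\,a(u)^2du\le CS^2/\log t$.
Pinsker's inequality concludes. \carn

We shall twice use an elementary Harnack inequality.

\begin{lemma}\label{harn}
There is $\Lambda=\Lambda(q)$ with the following property. If $u\ge0$ and
$|u-q*u|\le b$ on $[x-\Lambda,x+\Lambda]$, then $u(y)\le C(u(x)+b)$ for
$|y-x|\le r$.
\end{lemma}

\proof We have $|u-q^{*n}*u|\le nb$ within distance $\Lambda-nr$ of $x$. Hence
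$q^{*n}(x-y)u(y)\le u(x)+nb$, which bounds $u(y)$ when $x-y$ is a sum of a
bounded number of elements of the support. If $q$ charges a negative integer,
every integer is such a sum. Otherwise every large integer is. In that case
fix a large $n$ and use $u(y)\le(q^{*n}*u)(y)+nb$, where the right side
involves only sites $y'$ with $n-r\le x-y'\le nr+r$. \carn

The \emph{height} of a process is defined as follows: $h^\eta(0,t)$ is the net
number of particles that crossed the bond $(0,1)$ rightwards by time $t$, and
$h^\eta(x-1,t)-h^\eta(x,t)=\eta_t(x)$. Thus $h^\eta(x,t)-h^\eta(x,0)$ is the
current across $(x,x+1)$. Its mean under $\nu_{p,w}$ is
\[
\pi_w(x,t)=mwt-F_x(w),\qquad\mbox{where } F_0=0,\quad F_x-F_{x-1}=\rho_x .
\]
Let $U^\eta(x,t)$ be the number of departures from $x$ by time $t$. Put
$\ell=\lceil N^{2/3}\rceil$ and $\bar f(x)=\ell^{-1}\sum_{y=x+1}^{x+\ell}f(y)$.
For any initial configuration, with high probability, for all $|x|\le6BN$ and
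$t\le N$,
\begin{equation}\label{avg}
|\bar h(x,t)-\bar h(x,0)-m\bar U(x,t)|\le N^{2/3},\qquad
\bar h(x,t)\le h(x,t)\le\bar h(x-\ell,t).
\end{equation}
The second part holds because $h$ is non-increasing in $x$. For the first, a
jump of length $z$ from the interior of the block contributes $(z-m)/\ell$.
These terms form a martingale with $O(N\ell)$ increments. The $O(N)$ jumps
from sites within distance $r$ of the ends contribute $O(1/\ell)$ each.

\begin{lemma}\label{lln}
With high probability, for all $|x|\le5BN$ and $t\le N$,
\[
\xi^w_t(x)\le\log^2N,\quad |\bar U^{\xi^w}(x,t)-wt|\le N^{3/4},\quad
|h^{\xi^w}(x,t)-\pi_w(x,t)|\le N^{3/4}.
\]
\end{lemma}

\proof The first bound follows from the exponential tails at integer times and
the Poisson tails of the number of rings in between. Next, $\bar U(x,t)-wt$ is
a martingale with jumps $1/\ell$ at rate at most $\ell$, plus the time
integral of $\ell^{-1}\sum_y[p_yg(\xi^w_s(y))-w]$. For each $s$ this is an
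average of $\ell$ independent bounded centered variables. So
$\bar U(x,t)-wt$ has $L^j$ norm at most $C_jN^{2/3}$ for every $j$, and so has
$h(x,0)+F_x(w)$. A union bound over sites and integer times, with the
monotonicity of $U$ in $t$, bounds both by $N^{0.7}$. Now apply \eqref{avg}.
\carn

The next lemma is a form of macroscopic stability, a property established for
exclusion processes by Bramson and Mountford (2002). Here a site may hold
$o(N)$ particles, and we argue differently. We attach the jump lengths to the
sites, as in Diaconis and Fulton (1991). The number of departures is then
monotone, as is known for Jackson networks (Baccelli and Foss (1994)).

\begin{lemma}\label{stab}
Let $\eta_0$, possibly random and depending on $N$, satisfy
$\max_{|x|\le5BN}|h^\eta(x,0)-\pi_v(x,0)|=o(N)$ in probability. Then
\[
\sup_{|x|\le2BN,\ t\le N}|h^\eta(x,t)-\pi_v(x,t)|=o(N)
\quad\mbox{in probability.}
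\]
\end{lemma}

\proof By \eqref{avg} it suffices to show $\bar U^\eta(x,t)=vt+o(N)$ uniformly
in $|x|\le3BN$, $t\le N$. We know this for $\xi^v$. By finite speed we may
erase all particles of $\eta_0$ and $\xi_0^v$ outside $[-4BN,4BN]$. There is
$\Delta=o(N)$, $\Delta\ge N^{2/3}$, such that with probability tending to one
both configurations have mass at most $CN$ and at most $\Delta$ particles per
site, and their masses in any interval differ by at most $\Delta$. Let
$\zeta,\chi$ be deterministic configurations with these properties. We couple
their evolutions so that, with high probability,
\begin{equation}\label{cmp}
\bar U^\zeta(x,t)\le\bar U^\chi(x,t)+C\Delta\qquad(|x|\le3BN,\ t\le N).
\end{equation}
Applied in both directions, this proves the lemma.

Give each site a stack of independent instructions with law $q$. To
\emph{topple} a site is to move one of its particles according to its first
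unused instruction. Starting from $\zeta$, repeatedly topple the leftmost
$x\le4BN$ that holds more than $\chi(x)$ particles. Each particle follows a
random walk with positive drift, so the procedure stops. Let $\zeta'$ be the
final configuration and $u(x)$ the number of topplings of $x$. Then
$\zeta'\le\chi$ on $(-\infty,4BN]$, and $u(x)=0$ wherever $\zeta'(x)<\chi(x)$.

The number of visits of a walk to a site has a geometric tail. So with high
probability, for all $|x|\le5BN$, we have $u(x)\le N^{7/6}$, and the number of
instructions $z$ used at $x$ is within $N^{2/3}$ of $q(z)u(x)$. The mass
balance at each site then gives $|u-q*u|\le C\Delta$ on $[-5BN+r,4BN]$.

Let $Q(x)=\sum_{y\le x}[\zeta(y)-\zeta'(y)]$ be the net number of moves across
$(x,x+1)$. For $x\le4BN-\Lambda$, let $x_0\le x$ be the last site where
$\zeta'<\chi$. Since $u(x_0)=0$, Lemma \ref{harn} gives $Q(x_0)\le C\Delta$.
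Since $\zeta'=\chi$ on $(x_0,x]$, also $Q(x)\le C\Delta$. If there is no such
$x_0$, then $Q(x)\le\Delta$. Counting moves as in \eqref{avg} gives
$\bar Q=m\bar u+O(N^{2/3})$. Therefore $\bar u(x)\le C\Delta$ for $|x|\le3BN$.

Now run processes from $\zeta$ and $\zeta'$ with the same rings and marks $V$.
The first reads its jump lengths from the beginning of the stacks, the second
from the instructions left unused. The latter are independent of the toppling
history, so both are zero-range processes. We claim that
$U^\zeta\le u+U^{\zeta'}$ at all times. Suppose this holds everywhere, with
equality at $x$. Counting the topplings, the second process has had the same
number of departures from $x$ as the first and at least as many arrivals. So
$\zeta_t(x)\le\zeta'_t(x)$, and a ring at $x$ cannot break the inequality.
Finally, under the usual coupling, order and finite speed give
$U^{\zeta'}\le U^\chi$ on $[-3BN,3BN+\ell]$ with high probability. This proves
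\eqref{cmp}. \carn

\section{Discrepancies}

This section proves the estimate that will be iterated in Section 5. It holds
for either choice of the sign $\pm$; exponents $+$ and $-$ denote positive and
negative parts.

\begin{proposition}\label{step}
There are $\kappa\in(0,1/4]$, $\delta_0>0$ and an integer $k\ge2$ with the
following property. Let $0<\delta\le\delta_0$, with $v$ and $v\pm2\delta$ in
$[0,\bar v]$, and put $\gamma=\delta^{k+2}$. Let $\eta_0=\xi^v_0$ outside
$[-BN,BN]$, and suppose that
\[
\E\sum_x(\eta_0(x)-\xi_0^v(x))^\pm\le aN,\qquad N^{-1/4}\le\vep\le\gamma,
\qquad\sigma:=\vep a+N^{-\kappa}\le\gamma^3 .
\]
Let $\cal E$ be the event that $|h^\eta-\pi_v|\le\vep N$ on
$[-2BN,2BN]\times[0,N]$. Then
\[
\P\Bigl({\cal E},\ \sum_x(\eta_N(x)-\xi_N^{v\pm2\delta}(x))^\pm
>\sigma N/\gamma^2\Bigr)\le C\gamma .
\]
\end{proposition}

The proof requires two lemmas. The first provides $k$.

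\begin{lemma}\label{nonlin}
There is $k\ge2$ such that the following holds for all small $\delta$. If $f$
is an average of functions $\rho_x$ and $w_0,\dots,w_k\in[0,\bar v]$ are
equally spaced with $|w_k-w_0|=\delta$, then every affine function differs
from $f$ by at least $\delta^k/C$ at some $w_i$.
\end{lemma}

\proof Consider $f_\mu(w)=\int\rho(w/b)\,\mu(db)$ for probabilities $\mu$ on
$[c,1]$. These functions are analytic on $[0,\bar v]$, and their derivatives
are jointly continuous in $(\mu,w)$. None of them is affine. Indeed,
$f_\mu^{(j)}(0)=\rho^{(j)}(0)\int b^{-j}\mu(db)$, so $\rho$ would be linear
and $Z$ an exponential, whereas $Z$ has radius of convergence one. By
compactness there is $k$ with $\max_{2\le j\le k}|f_\mu^{(j)}(w)|\ge1/C$ for
all $\mu$ and $w$.

Thus $s\mapsto f(w_0+s(w_k-w_0))$ is within $C\delta^{k+1}$, on $[0,1]$, of a
polynomial of degree at most $k$ having a coefficient of order at least two
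and modulus at least $\delta^k/C$. The coefficients of such a polynomial are
fixed linear functions of its values at $0,1/k,\dots,1$. \carn

We compare $\eta$ with $\xi^w$ at the $k+1$ \emph{levels}
$w_i=v\pm(2-i/k)\delta$, $0\le i\le k$. At level $w$, the discrepancies
counted by $(\eta-\xi^w)^\pm$ are \emph{red} and the others are \emph{blue}.
As $i$ increases, each site has more red and fewer blue discrepancies.
Similarly, for $i\le l$, a ring that moves a red discrepancy at level $w_i$
moves one at level $w_l$, and a ring that moves a blue one at level $w_l$
moves one at level $w_i$. At each level the initial number of red
discrepancies, and so the total number of coalescences, is at most
$A=\sum_x(\eta_0(x)-\xi^v_0(x))^\pm$.

At each level, label the red discrepancies from left to right. When a red one
jumps without coalescing, reassign the labels so as to keep their order. Each
bond spanned by the jump is then crossed by exactly one label. At a
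coalescence no label moves, and one is deleted from the site that loses a red
discrepancy. The \emph{span} of a ring is the closed interval between $x$ and
$x+z$. During its life in $[0,N]$ a label accumulates a \emph{cost}, made of
the following charges:
\begin{itemize}
\item[(a)] when it moves between sites $y<y'$, in either direction, the number
of blue discrepancies of its level in $(y,y']$;
\item[(b)] one for each blue jump of its level whose span contains it;
\item[(c)] one for each coalescence, at any level, whose span contains it.
\end{itemize}

\begin{lemma}\label{cost}
For a suitable $\kappa$ there is an event ${\cal G}\subset{\cal E}$, with
$\P({\cal E}\setminus{\cal G})\le C/N$, such that the total cost $\Gamma$ of
all labels satisfies $\E[\Gamma;{\cal G}]\le C\sigma N^2$. On $\cal G$ the
bounds of Lemma \ref{lln} hold at every level and all labels stay in
$[-3BN/2,3BN/2]$.
\end{lemma}

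\proof The last two properties have high probability; the second follows from
finite speed, since red discrepancies lie where $\eta\ne\xi^v$. Let $\cal G$
be their intersection with $\cal E$ and with the two further events of high
probability named below. Put $W=[-2BN,2BN]$. By the height bounds, on $\cal G$
\begin{equation}\label{mass}
\mbox{each process has at most $C(l+\vep N)$ particles in any $l$ consecutive
sites inside $W$.}
\end{equation}
So the charges (c) add up to at most $C\vep NA$. Fix a level $w$. The charges
(a) or (b) caused by a jump add up to at most the number of discrepancies of
the other color in its span.

We first count the jumps whose span contains both colors. Suppose that at time
$s$ both colors are present in $[x-r,x+r]$. As the support of $q$ generates
$\Z$, there are paths with steps in the support that lead from a red site and
from a blue site to a common site. They have at most $\Lambda'$ steps in all
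and stay in $I=[x-\Lambda',x+\Lambda']$, for some $\Lambda'=\Lambda'(q)$.
Suppose that $\xi^w_s$ has at most $K$ particles in $I$, where $K\ge1$. Then
$K+1$ rings at a site $y$, with $V<cg(1)$ and mark $z$, carry a discrepancy
from $y$ to $y+z$. Doing this along one path and then along the other produces
a coalescence in $I$. Allot a unit of time to each of these rings, and forbid
all other rings within distance $r$ of $I$. We see that, given the past, a
coalescence occurs in $I$ before time $s+CK$ with probability at least
$e^{-CK}$. Hence the expected number of rings in $W\times[0,N]$ whose span
contains both colors is at most
\[
CKe^{CK}\,\E A+CN^2e^{-K/C}.
\]
Here $\E A\le N/\vep\le N^{5/4}$. Taking for $K$ a small multiple of $\log N$
gives the bound $CN^{2-6\kappa}$, for some $\kappa\in(0,1/4]$. Put
$M=N^{3\kappa}$. The jumps that meet at most $6M$ opposite discrepancies on
each site of their span therefore cost at most $CN^{2-3\kappa}$ in
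expectation.

Call \emph{holes} the discrepancies with $\xi^w>\eta$. Since
$\xi^w\le\log^2N$, each remaining jump is made by a hole, within distance $r$
of a site $x$ with $\eta(x)>6M$. Cut $[0,N]$ into periods of length between
$M/2$ and $M$. With high probability, in each period each site of $W$ is the
origin of at most $2M$ rings and the target of at most $2M$. If
$\eta(x)>6M$ at some time of a period starting at $s$, then
$4M\le\eta(x)\le2\eta_s(x)$ throughout that period, and $x$ holds no hole
during it.

Let $u(y)$ be the number of jumps of holes out of $y$ in the period, and
$n(y)$ the number of coalescences at $y$. By Azuma's inequality, with high
probability, for all periods and all $y\in W$ the number of these jumps with
mark $z$ is within $M^{2/3}$ of $q(z)u(y)$. The balance of holes at $y$ gives
$|u(y)-(q*u)(y)|\le n(y)+CM^{2/3}$. Since $u(x)=0$, Lemma \ref{harn} yields
\[
\sum_{|y-x|\le r}u(y)\le C\sum_{|y-x|\le\Lambda}n(y)+CM^{2/3}.
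\]
The site $x$ charges each of these jumps at most
$\min\{C\vep N,2\eta_s(x)\}$. Use the first bound with the first term and the
second bound with the second. By \eqref{mass}, the sum over $x$ and over the
periods is at most $C\vep NA+CN^2M^{-1/3}$. Altogether
$\E[\Gamma;{\cal G}]\le C(\vep a+N^{-\kappa})N^2$. \carn

\noindent{\bf Proof of Proposition \ref{step}.}
By Markov's inequality we may work on the event
${\cal G}\cap\{\Gamma\le\sigma N^2/\gamma\}$. Call a label \emph{good} if its
cost is at most $\gamma N$. At most $\sigma N/\gamma^2\le\gamma N$ labels are
not good. It suffices to show that no good label of level $w_0$ is alive at
time $N$.

For a level $w$ put $H=\pm(h^\eta-h^{\xi^w})$ and $\psi=\pm(\pi_v-\pi_w)$.
Thus $H$ is the height of the red minus the blue discrepancies. In
$W\times[0,N]$,
\begin{equation}\label{psi}
|H-\psi|\le2\gamma N,\qquad \psi(x,t)-\psi(x-1,t)\ge\delta/C .
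\end{equation}

\emph{Mass balance across a label.} Let $X_t$ be the position of a label of
level $w_i$, and let $w=w_l$ with $l\ge i$. For each label $Y$ of level $w$
put $b_Y(t)=\one\{Y_t>X_t\}$, frozen at its last value when $Y$ is deleted.
For $s\le t$ in the life of $X$,
\begin{equation}\label{bal}
\Bigl|H(X_t,t)-H(X_s,s)-\sum_Y[b_Y(t)-b_Y(s)]\Bigr|\le\mbox{cost}(X).
\end{equation}
To check this, note that nothing changes at a ring unless its span contains
$X$ and a discrepancy of level $w$ jumps. If a red one jumps without
coalescing, the increments of $H(X_t,t)$ and of $\sum_Yb_Y$ differ by the
number of blue discrepancies of level $w$ that $X$ passes. This is covered by
(a). In the other cases neither $X$ nor any $Y$ moves, and $H(X_t,t)$ changes
by at most one. This is covered by (b) or (c).

Take first $l=i$. Labels keep their order, so $b_Y=0$ for the labels up to
$X$. For a later label $b_Y=1$, unless $Y$ shares the site of $X$ or was
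deleted while sharing it. By \eqref{mass} and (c) there are at most
$C\vep N+\mbox{cost}(X)$ such exceptions. With \eqref{psi} this shows that,
for every good label $Y$ of level $w$,
\begin{equation}\label{lev}
\psi(Y_t,t)\mbox{ varies by at most $C\gamma N$ during the life of $Y$.}
\end{equation}

\emph{Passage to the other levels.} Suppose that a good label $X$ of level
$w_0$ is alive at time $N$. Let $w$ be any level and put $\phi(t)=H(X_t,t)$.
We claim that
\begin{equation}\label{all}
|\phi(N)-\phi(0)|\le C\gamma N/\delta .
\end{equation}
Let $s$ minimize $\phi$ on $[0,N]$. By \eqref{bal}, $\phi(N)-\phi(s)$ is at
most $\gamma N$ plus the number of labels $Y$ with $b_Y(s)=0$ and $b_Y(N)=1$.
Such a label has $Y_s\le X_s$, and it is alive with $Y_t>X_t$ at some $t>s$.
If it is good, then \eqref{lev}, \eqref{psi} and the choice of $s$ give
\[
\psi(Y_s,s)\ge\psi(Y_t,t)-C\gamma N\ge\phi(t)-C\gamma N
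\ge\phi(s)-C\gamma N\ge\psi(X_s,s)-C\gamma N .
\]
By \eqref{psi}, $Y_s$ lies within $C\gamma N/\delta$ of $X_s$. By \eqref{mass}
there are at most $C\gamma N/\delta$ such labels. Adding those that are not
good, we get $\phi(N)-\phi(0)\le\phi(N)-\phi(s)\le C\gamma N/\delta$. For the
opposite bound let $s$ maximize $\phi$, count the labels with $b_Y(s)=1$ and
$b_Y(N)=0$, and reverse the displayed inequalities.

\emph{Conclusion.} By \eqref{all} and \eqref{psi}, at every level $w$,
\[
\bigl|m(v-w)N-(F_{X_N}-F_{X_0})(v)+(F_{X_N}-F_{X_0})(w)\bigr|
\le C\delta^{k+1}N .
\]
Take $w=w_0$ and divide by $v-w_0$. For small $\delta$ we find
$n:=X_N-X_0\ge N/C$. Then $f=(F_{X_N}-F_{X_0})/n$ is an average of functions
$\rho_x$, and it is within $C\delta^{k+1}$ of an affine function at all the
levels. For small $\delta_0$ this contradicts Lemma \ref{nonlin}. \carn

\section{Convergence}

We first deduce the main theorem from Theorem \ref{sub}.

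\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
The upper bound is Theorem 2.1 of Bahadoran et al.\ (2017). It assumes that
$p_x>c$ for all $x$ and that $\liminf_np_{X_n}=c$ almost surely, for the
random walk $X_n$ with kernel $q(-\,\cdot)$ and any starting point. It states
that $\limsup_t\E f(\eta_t)\le\int f\,d\nu_{p,c}$ for every initial
configuration and every bounded increasing cylinder function $f$. As noted
there, its assumptions follow from \eqref{slow}: by the renewal theorem the
walk visits any distant site on its left with probability bounded away from
zero.

For the lower bound fix $v<c$. Let $\eta'=0$ on the positive sites. Starting
from $d_{-1}=0$, define for $n\ge0$
\[
\eta'(-n)=\min\{\eta(-n),\lceil d_{n-1}+\rho_{-n}(v)\rceil\},\qquad
d_n=d_{n-1}+\rho_{-n}(v)-\eta'(-n).
\]
Then $-1<d_n\le[d_{n-1}+\rho_{-n}(v)-\eta(-n)]^+$. By induction $d_n$ is at
most the positive part of the maximum in \eqref{win}, so $d_n=o(n)$. Thus
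$\eta'$ satisfies \eqref{prof} and $0\le\eta'\le\eta$. Theorem \ref{sub} gives
$\liminf_t\E f(\eta_t)\ge\int f\,d\nu_{p,v}$ for the same functions $f$. Let
$v\uparrow c$. \carn

\noindent{\bf Proof of Theorem \ref{sub}.}
We may assume that $\eta(x)=\lfloor F_x(v)\rfloor-\lfloor F_{x-1}(v)\rfloor$
for $x>0$. Indeed, by Lemma \ref{green} and the growth condition, convergence
for this configuration implies convergence for the original one.

Fix $\bar v\in(v,c)$, a site $x$, a sign, and $\tau>0$ with
$v\pm\tau\in[0,\bar v]$. If $v=0$ only the sign $+$ is needed. Since
$\nu_{p,w}$ is continuous in $w$, it suffices to prove that
\begin{equation}\label{goal}
\theta(t):=\P\bigl((\eta_t(x)-\xi_t^{v\pm\tau}(x))^\pm>0\bigr)\to0 .
\end{equation}
Put $N_j=2^{-j-1}t$ and $t_j=t-2N_j$, so that $t_0=0$ and $t_{j+1}=t_j+N_j$.
We shall choose numbers $v_j,\vep_j$ for which the events
\[
{\cal H}_j=\Bigl\{\sum_{|y|\le BN_j}
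(\eta_{t_j}(y)-\xi^{v_j}_{t_j}(y))^\pm\le\vep_jN_j\Bigr\},\qquad j\ge1,
\]
are likely.

\emph{The first scale.} Replace $\eta$ by $\xi^v_0$ outside $[-BN_0,BN_0]$. By
finite speed this changes $\P({\cal H}_1)$ by $o(1)$. By Lemma \ref{stab}
there is $\vep=\vep(t)\to0$, $\vep\ge N_0^{-\kappa}$, such that
$\P({\cal E})\to1$. Apply Proposition \ref{step} with $N=N_0$, $a=C$ and
$\gamma=\vep^{1/4}$, so that $\sigma/\gamma^2\le C\vep^{1/2}$. As $t\to\infty$
we obtain $\P({\cal H}_1)\to1$, with $v_1\to v$, $\vep_1\to0$ and
$\vep_1\ge N_1^{-\kappa/2}$.

\emph{The following scales.} Define
\[
\gamma_j=\vep_j^{1/8},\qquad v_{j+1}=v_j\pm2\gamma_j^{1/(k+2)},\qquad
\vep_{j+1}=\max\{\vep_j^{3/2},N_{j+1}^{-\kappa/2}\}.
\]
Fix a large $n$ and let $J$ be the last index with $N_J\ge n$. For $\beta>0$
and large $t$ and $n$, we have
$\vep_{j+1}^\beta\le\vep_j^\beta/2+N_{j+1}^{-\kappa\beta/2}$ for $j<J$. Hence
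\begin{equation}\label{sum}
\sum_{j=1}^J\vep_j^\beta\le C_\beta\,(\vep_1^\beta+n^{-\kappa\beta/2}).
\end{equation}
In particular all the $v_j$, $j\le J$, lie between $v$ and $v\pm\tau$.

At time $t_j$ start an auxiliary process $\eta'$. On ${\cal H}_j$ and in
$[-BN_j,BN_j]$ its initial value is $\max(\eta,\xi^{v_j})$ for the sign $+$
and $\min(\eta,\xi^{v_j})$ for the sign $-$. In all other cases it is
$\xi^{v_j}$. On ${\cal H}_j$, except with probability $Ce^{-N_j}$,
\begin{equation}\label{dom}
\pm(\eta-\eta')\le0\quad\mbox{on }[-BN_{j+1},BN_{j+1}]\times[t_j,t_{j+1}].
\end{equation}
The processes $\eta'$ and $\xi^{v_j}$ have at most $\vep_jN_j$ discrepancies,
all of one type. So their heights, counted from time $t_j$, differ by at most
$\vep_jN_j$. By Lemma \ref{lln}, the event $\cal E$ for $\eta'$, with
$\vep=2\vep_j$, has high probability. Apply Proposition \ref{step} with
$N=N_j$, $a=\vep_j$ and $\gamma=\gamma_j$. Here $\sigma\le3\vep_j^2$, so its
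hypotheses hold and
$\sigma N_j/\gamma_j^2\le3\vep_j^{7/4}N_j\le\vep_{j+1}N_{j+1}$. With
\eqref{dom} we get $\P({\cal H}_j\setminus{\cal H}_{j+1})\le C\gamma_j$. By
\eqref{sum}, $\P({\cal H}_J^c)$ and $\vep_J$ vanish when $t\to\infty$ and then
$n\to\infty$.

\emph{The last scale.} Apply Lemma \ref{green} to $\xi^{v_J}$ and to the
process $\eta'$ started at $t_J$. By \eqref{dom},
\[
\frac1{N_J}\int_{t_J}^{t_{J+1}}\theta(s)\,ds\le
\P({\cal H}_J^c)+Ce^{-n}+C_K\vep_J+\nu_{p,\bar v}\{\xi(x)>K\}.
\]
These times $s$ lie in $[t-4n,t]$. By Lemma \ref{time} the left side is
$\theta(t)+o(1)$ as $t\to\infty$. Letting $t$, $n$ and $K$ go to infinity, in
this order, proves \eqref{goal}. \carn

\section{Domains of attraction}

In this section $q(1)=1$. We write $M_n=\sum_{x=-n+1}^0\eta(x)$,
$\Phi_n(w)=\sum_{x=-n+1}^0\rho_x(w)$ and $J(t)=h^\eta(0,t)$. Random error
terms are meant in probability, and integer parts are omitted. Since $J(t)$ is
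bounded by a Poisson variable of mean $t$, bounds on $J(t)$ up to $o(t)$ pass
to its mean.

\medskip
\noindent{\bf Proof of Theorem \ref{iff}.}
Here $\rho_x(w)=w/(p_x-w)$, so $\rho_x'\ge1$ and $\rho_x''\ge2$. Let
$\omega^n_t$ start with infinitely many particles at $-n$ and none to the
right of it. Let $h_n(x,t)$ count its departures from $x\ge-n$. We use the
envelope formula (see Sepp\"al\"ainen and Krug (1999))
\begin{equation}\label{env}
h^\eta(x,t)=\min_{n\ge-x}\{M_n+h_n(x,t)\},\qquad x\le0 .
\end{equation}
It holds at time $0$. It is preserved because a ring at $x$ with $V<p_x$
replaces each height $h(x)$ by $\min\{h(x)+1,h(x-1)\}$, with the convention
$h_n(-n-1,t)=\infty$.

Let $x\in\{-1,0\}$. By finite speed, the least minimizer in \eqref{env} is at
most $Bt$ with probability tending to one. Applying \eqref{env} to $\xi^w$,
$w<c$, and using Lemma \ref{lln}, we get uniformly in $-x\le n\le Bt$
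\begin{equation}\label{src}
h_n(x,t)\ge wt-\Phi_n(w)-o(t).
\end{equation}
Let $0<w<c$ and let $n_w$ be the least minimizer for $\xi^w$ at $(0,t)$. Then
\begin{equation}\label{char}
h_{n_w}(0,t)=wt-\Phi_{n_w}(w)+o(t),\qquad\Phi'_{n_w}(w)=t+o(t).
\end{equation}
The first relation is Lemma \ref{lln}. Comparing it with \eqref{src} at $w'$
gives $\Phi_{n_w}(w')-\Phi_{n_w}(w)\ge(w'-w)t-o(t)$. The second relation
follows by letting $w'$ approach $w$ from both sides.

\emph{Sufficiency.} In (a) this is Theorem \ref{sub}, since the particles to
the right of the observed sites can be erased. For (b) assume \eqref{low} and
fix $0<w<u<c$. Let $n\ge1$ be the least minimizer for $\eta$ at $(-1,t)$. For
each $y<-1$ we have $h^\eta(-1,t)\le h^\eta(y,t)\le p_yt+o(t)$, so
$h^\eta(-1,t)\le ct+o(t)$ by \eqref{slow}. By \eqref{low} and \eqref{src},
\[
(u-w)\Phi_n'(w)+(u-w)^2n\le\Phi_n(u)-\Phi_n(w)\le(c-w)t+o(t).
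\]
Letting $u\uparrow c$ gives $\Phi'_n(w)+(c-w)n\le t+o(t)$. By \eqref{char},
$n_w$ is of order $t$ and $n<n_w$ with probability tending to one. On that
event \eqref{env} and order preservation give, as in the comparison lemma of
Cator and Pimentel (2015),
\[
\eta_t(0)\ge h_n(-1,t)-h_n(0,t)=\omega^n_t(0)\ge\omega^{n_w}_t(0)
=h_{n_w}(-1,t)-h_{n_w}(0,t)\ge\xi^w_t(0).
\]
The hypotheses do not depend on the choice of the origin, so
$\P(\eta_t(x)\ge\xi^w_t(x))\to1$ for all $x$. Let $w\uparrow c$ and use the
upper bound quoted in Section 5.

\emph{Necessity.} Suppose that $\delta_\eta S_p(t)\to\nu_{p,v}$ for some
$v\in[0,c]$. Then $\E J(t)=\int_0^tp_0\P(\eta_s(0)>0)\,ds=vt+o(t)$. Let
$0<w\le v$, $w<c$, and take $t=\Phi'_{(1-\tau)n}(w)$ with $\tau$ small. By
\eqref{char}, $n_w=(1-\tau)n+o(n)$. So \eqref{env} gives
$J(t)\le M_n+wt-\Phi_{(1-\tau)n}(w)+o(n)$. Taking means and letting
$\tau\to0$,
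\begin{equation}\label{nec}
M_n\ge\Phi_n(w)-o(n).
\end{equation}
For $v=c$ this is \eqref{low}.

For $v<c$, \eqref{nec} holds with $w=v$ (trivially if $v=0$). If \eqref{prof}
fails, then $M_n\ge\Phi_n(v)+2\beta n$ for some $\beta>0$ and infinitely many
$n$. For a small $\tau>0$ it follows that $M_j\ge\Phi_j(v)+\beta n$ for
$n\le j\le(1+2\tau)n$, and for all $j\ge n$ if $v=0$. Take
$t=\Phi'_{(1+\tau)n}(v)$. For these $j$, \eqref{src} gives
$M_j+h_j(0,t)\ge vt+\beta n-o(n)$. For the other $j\le Bt$ we have
$|t-\Phi_j'(v)|\ge\tau n$. Use \eqref{src} with $w=v+\alpha$ if $j<n$ and with
$w=v-\alpha$ otherwise. Together with \eqref{nec} at $v$, this gives
\[
M_j+h_j(0,t)\ge vt+\alpha\tau n-C\alpha^2n-o(n).
\]
For small $\alpha>0$, \eqref{env} now shows that $\E J(t)-vt$ exceeds a
positive multiple of $t$ along a sequence of times, a contradiction. \carn

\noindent{\bf Proof of Proposition \ref{ex}.}
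Here $\rho(u)=3u/(1+3u)+u/(1-u)$, which is strictly concave on $[0,1/5]$. The
squares have density zero, so $\rho^*:=\rho^*(p)=\rho(c)$. We choose rapidly
increasing squares $1<n_1<n_2<\cdots$ and put $\delta_j=n_j^{-1/2}$. The
configuration $\eta$ has $a_j=(1-\delta_j)\rho^*n_{j+1}$ particles at $-n_j$
and none elsewhere. If $n_{j+1}/n_j\to\infty$, then
$\underline D(\eta)=\rho^*$. We show that each pile runs out before the
particles of the next one arrive.

Fix $n_1,\dots,n_j$ and let $n_{j+1}\to\infty$. The estimates below are
uniform in the later piles. Put
\[
T=\rho^*n_{j+1}/c,\qquad t_1=a_j/(c+2\delta_j^2),\qquad t_2=(1-\delta_j/2)T .
\]
When $q(1)=1$ the coupling preserves the order of heights, also if the higher
process has larger rates. Indeed, at a site where two ordered heights agree,
the higher process has at least as many particles.

Since $p_{-n_j}\le c+\delta_j^2$, with probability tending to one the site
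$-n_j$ keeps at least two particles until time $t_1$. It then emits whenever
$\xi^w$ does. Comparing $h^\eta$ with $h^{\xi^w}-h^{\xi^w}(-n_j,0)$ on
$[-n_j,0]$ and letting $w\uparrow c$, we get $\E J(t_1)\ge ct_1-o(T)$.

Next choose $c'\in(c,1/5)$ with $\rho(c')/c'>(1-\delta_j/2)\rho^*/c$. For large
$n_{j+1}$ we have $p_{-n_{j+1}}\le c'$. Consider a process with $p\equiv1$ on
the sites to the right of $-n_{j+1}$, initially empty and fed by a Poisson
stream of rate $c'$. Comparison of heights bounds $J(t_2)$ by
$a_1+\dots+a_j$ plus the current of this process at the origin. By Burke's
theorem, the stream can be taken to be the output of a half-line in
equilibrium at density $\rho(c')$. By the hydrodynamic limit for the
homogeneous process (Rezakhanlou (1991); also Theorem 2.1 of Bahadoran et al.\
(2020a)), the rescaled density converges to the entropy solution of the
conservation law whose flux is the inverse function of $\rho$. This flux is
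convex on $[0,\rho(c')]$, so the solution is a shock from $\rho(c')$ to $0$
with speed $c'/\rho(c')$. By the choice of $c'$ it has not reached the origin
at time $t_2$. Hence $\E J(t_2)\le a_j+o(T)$.

Now $a_j-ct_1\le2\delta_j^2T$ and $t_2-t_1\ge\delta_jT/2$. If $n_{j+1}$ is
large enough, it follows that
\[
\frac1{t_2-t_1}\int_{t_1}^{t_2}\E[p_0\,g(\eta_s(0))]\,ds\le5\delta_j .
\]
Choosing the $n_j$ successively in this way proves the proposition. \carn

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small

\item Andjel, E.D., Ferrari, P.A., Guiol, H., Landim, C. (2000). Convergence to
the maximal invariant measure for a zero-range process with random rates.
\emph{Stochastic Process. Appl.} 90. arXiv:math/9911205.

\item Baccelli, F., Foss, S. (1994). Ergodicity of Jackson-type queueing
networks. \emph{Queueing Systems} 17.

\item Bahadoran, C., Mountford, T. (2006). Convergence and local equilibrium
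for the one-dimensional nonzero mean exclusion process. \emph{Probab. Theory
Related Fields} 136.

\item Bahadoran, C., Mountford, T., Ravishankar, K., Saada, E. (2015).
Supercriticality conditions for asymmetric zero-range process with sitewise
disorder. \emph{Braz. J. Probab. Stat.} 29. arXiv:1411.4318.

\item Bahadoran, C., Mountford, T., Ravishankar, K., Saada, E. (2017).
Supercritical behavior of asymmetric zero-range process with sitewise
disorder. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53.
arXiv:1411.4305.

\item Bahadoran, C., Mountford, T., Ravishankar, K., Saada, E. (2020a).
Hydrodynamics in a condensation regime: the disordered asymmetric zero-range
process. \emph{Ann. Probab.} 48. arXiv:1801.01654.

\item Bahadoran, C., Mountford, T., Ravishankar, K., Saada, E. (2020b).
Quenched convergence and strong local equilibrium for asymmetric zero-range
process with site disorder. \emph{Probab. Theory Related Fields} 176.
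arXiv:1804.06148.

\item Bahadoran, C., Mountford, T., Ravishankar, K., Saada, E. (2021).
Zero-range process in random environment. In \emph{From Particle Systems to
Partial Differential Equations}, Springer. arXiv:2008.06386.

\item Benjamini, I., Ferrari, P.A., Landim, C. (1996). Asymmetric conservative
processes with random rates. \emph{Stochastic Process. Appl.} 61.

\item Bramson, M., Mountford, T. (2002). Stationary blocking measures for
one-dimensional nonzero mean exclusion processes. \emph{Ann. Probab.} 30.

\item Cator, E., Pimentel, L.P.R. (2015). On the local fluctuations of
last-passage percolation models. \emph{Stochastic Process. Appl.} 125.

\item Diaconis, P., Fulton, W. (1991). A growth model, a game, an algebra,
Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ.
Politec. Torino} 49.

\item Evans, M.R. (1996). Bose--Einstein condensation in disordered exclusion
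models and relation to traffic flow. \emph{Europhys. Lett.} 36.

\item Ferrari, P.A., Sisko, V.V. (2007). Escape of mass in zero-range processes
with random rates. \emph{IMS Lecture Notes Monogr. Ser.} 55.
arXiv:math/0609469.

\item Krug, J., Ferrari, P.A. (1996). Phase transitions in driven diffusive
systems with random rates. \emph{J. Phys. A} 29.

\item Mountford, T. (1995). A coupling of infinite particle systems.
\emph{J. Math. Kyoto Univ.} 35.

\item Ram\'\i rez, A.F., Varadhan, S.R.S. (1996). Relative entropy and mixing
properties of interacting particle systems. \emph{J. Math. Kyoto Univ.} 36.

\item Rezakhanlou, F. (1991). Hydrodynamic limit for attractive particle
systems on $\Z^d$. \emph{Comm. Math. Phys.} 140.

\item Sepp\"al\"ainen, T., Krug, J. (1999). Hydrodynamics and platoon formation
for a totally asymmetric exclusion model with particlewise disorder.
\emph{J. Stat. Phys.} 95.

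\end{list}

\end{document}
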